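\documentclass[10pt, a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\def\cC{{\mathscr C}}
\def\cA{{\mathcal A}}
\def\bu{{\mathbf u}}
\def\bv{{\mathbf v}}
\def\bw{{\mathbf w}}
\def\bb{{\mathbf b}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\title{Explicit $p$-adic formulas for hypersurfaces beyond the unit roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vlasenko proved that the quotients of Stienstra's matrices, whose entries are coefficients of powers of a Laurent polynomial, converge $p$-adically when the Hasse--Witt matrix is invertible. The limit gives the unit-root part of Frobenius. We enlarge these matrices to finite matrices of any level $k$ and show that they satisfy a recursion modulo $p^{(k-\lfloor k/p\rfloor)s}$, for every polynomial and every prime. From it we obtain a version of Vlasenko's congruence which needs no invertibility assumption and whose limit is the Cartier (inverse Frobenius) matrix on the whole middle cohomology. It holds for regular families, supersingular fibres included, and for arbitrary hypersurfaces in a torus over a finite field. A determinant of fixed size yields the entire zeta function. We also prove congruences of Atkin and Swinnerton-Dyer type of every order.
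\end{abstract}

\maketitle
\tableofcontents

This note strengthens the main theorem of~\cite{V15}. That paper ends with the hope that Frobenius data can be extracted from the coefficients of powers of the equation of a hypersurface. We show that this is so for all slopes, whether or not the hypersurface is ordinary or smooth.

\section{$p$-adic continuity of Stienstra's matrices of higher level}\label{sec:results}

Fix a prime $p$ (we allow $p=2$ throughout), a commutative ring $R$ and a ring endomorphism $\Phi$ of $R$ with $\Phi(r)\equiv r^p \bmod p$. Let $\Lambda\in R[x_1^{\pm1},\ldots,x_N^{\pm1}]$ be non-zero, with Newton polytope $\Delta$. We write $[\Gamma]_w$ for the coefficient of $x^w$ in $\Gamma$. We let $\Phi$ act on matrices entry by entry, and on Laurent polynomials by $\Phi(ax^w)=\Phi(a)x^{pw}$. The notation $\ord M\ge n$ means that all entries of $M$ lie in $p^{\lceil n\rceil}R$.

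Let $\mu$ be either $\Delta$ or its relative interior $\Delta^\circ$. Put
\[
J_\infty=\{\bu=(u_0,u)\in\Z_{\ge1}\times\Z^N : u\in u_0\,\mu\},\qquad J_k=\{\bu\in J_\infty: u_0\le k\},
\]
and call $u_0$ the \emph{level} of $\bu$. For a fixed $k\ge1$ we define square matrices $\beta_n$, $n\ge1$, by
\begin{equation}\label{beta}
(\beta_n)_{\bu,\bv\in J_k}=\binom{nv_0-1}{u_0-1}\bigl[\Lambda^{nv_0-u_0}\bigr]_{nv-u}\,,
\end{equation}
the entry being $0$ if $nv_0<u_0$. Set $\alpha_s=\beta_{p^s}$. For $k=1$ and $\mu=\Delta^\circ$ these are the matrices of Stienstra~\cite{St87} studied in~\cite{V15}, where our $\beta_n$ is called $\beta_{n-1}$. The matrix $\alpha_0$ is unitriangular, so the relations
\begin{equation}\label{gamma}
\alpha_s=\gamma_1\,\Phi(\alpha_{s-1})+\gamma_2\,\Phi^2(\alpha_{s-2})+\ldots+\gamma_s\,\Phi^s(\alpha_0),\qquad s\ge1,
\end{equation}
define matrices $\gamma_1,\gamma_2,\ldots$ over $R$. We put
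\[
\kappa=k-\lfloor k/p\rfloor .
\]
Thus $\kappa=k$ for $k<p$, and $\kappa\ge k/2$ always.

\begin{theorem}\label{T1}
\begin{itemize}
\item[(i)] For all $m,s\ge1$
\[
\gamma_s\equiv0 \mod p^{\kappa(s-1)}\qquad\text{and}\qquad
\beta_{mp^s}\equiv\sum_{i=1}^s\gamma_i\,\Phi^i(\beta_{mp^{s-i}})\mod p^{\kappa s}.
\]
\item[(ii)] Let $R$ be $p$-adically complete and without $p$-torsion, and let $k<p$. Then $\gamma_1\cdot\diag(p^{1-v_0})_{\bv\in J_k}$ has entries in $R$. If it is invertible over $R$, then all $\alpha_s$ are invertible over $R[1/p]$ and
\[
\alpha_{s+1}\,\Phi(\alpha_s)^{-1}\equiv\alpha_s\,\Phi(\alpha_{s-1})^{-1}\mod p^{s+k-1},\qquad s\ge1.
\]
\end{itemize}
\end{theorem}

Part (i) implies $\alpha_s\equiv\gamma_1\Phi(\alpha_{s-1})\bmod p^\kappa$. So for $k=1$ we recover both parts of~\cite[Theorem~1]{V15}; in that case our proof involves no division by $p$, and torsion is harmless. We show in Section~\ref{sec:examples} that the rate $\kappa$ is optimal whenever $p\nmid(k+1)\binom{k}{\lfloor k/p\rfloor}$. In particular it cannot be replaced by $k$ in general.

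Our main goal is to remove the invertibility assumption from (ii). This cannot be done for the $\alpha_s$ themselves, which may vanish for all odd $s$. It can be done after reducing the $\gamma_s$ modulo exact forms. Take $\mu=\Delta$, assume $\dim\Delta=N\ge1$, and consider either of two situations.
\begin{itemize}
\item[(A)] $R=\Z_q=W(\F_q)$ and $\Lambda\not\equiv0\bmod p$ is arbitrary. Let $U\subset\G_m^N$ be the complement of the hypersurface $\Lambda=0$ over $\F_q$, and let $H$ be its Monsky--Washnitzer (rigid) cohomology in degree $N$.
\item[(B)] $R$ is any $p$-adically complete domain of characteristic zero and $\Lambda$ is \emph{regular}. This is the usual toric smoothness condition, stated precisely in Section~\ref{sec:cartier}. Let $H$ be the $N$th de Rham cohomology of $R[1/p][x^{\pm1},1/\Lambda]$ over $R[1/p]$.
\end{itemize}
We identify a function $\omega$ with the form $\omega\,\frac{dx_1}{x_1}\wedge\ldots\wedge\frac{dx_N}{x_N}$, and put
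\[
\eta_\bu=(-1)^{u_0-1}\,x^u/\Lambda^{u_0}.
\]
In both situations $H$ has a basis $\{\eta_\bb:\bb\in B\}$ with $B\subset J_\infty$ finite. Let $F$ be the matrix in this basis of the Cartier operator $\cC=p^N\,\mathrm{Frob}^{-1}$ (see Section~\ref{sec:cartier}). Let $\rho'$ be the $J_k\times B$ matrix whose row $\bu$ lists the coordinates of $\eta_\bu$ in $H$. Writing $(\;)_B$ for the rows indexed by $B$, we reduce the $\gamma_s$ and then run~\eqref{gamma} in the opposite direction:
\begin{equation}\label{tilde}
\tilde\gamma_s=\bigl(\gamma_s\,\Phi^s(\rho')\bigr)_B\,,\qquad
\tilde\alpha_0=1,\qquad \tilde\alpha_s=\sum_{i=1}^s\tilde\gamma_i\,\Phi^i(\tilde\alpha_{s-i}).
\end{equation}
Apart from coefficients of powers of $\Lambda$, this uses only the one finite matrix $\rho'$.

\begin{theorem}\label{T2}
In situations (A) and (B), if $k$ is large enough, then all $\tilde\alpha_s$ are invertible over $R[1/p]$ and
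\[
\tilde\alpha_s\,\Phi(\tilde\alpha_{s-1})^{-1}\equiv F \mod p^s\qquad\text{for every } s\ge1.
\]
In situation (B) one can take $k=N$ if $p>N$, and any $k\ge9(p+1)N$ for arbitrary $p$. The congruence then holds modulo $p^{s+N-1}$.
\end{theorem}

In situation (A) our proof gives no effective bound for $k$. For the zeta function, however, the level is explicit and $\rho'$ is not needed. Let $q=p^a$ and view $\alpha_s\Phi^s$ as a $\Z_p$-linear endomorphism of $\Z_q^{J_k}$.

\begin{theorem}\label{T3}
Let $R=\Z_q$ and $\mu=\Delta$, and let $\Lambda\not\equiv0\bmod p$ be arbitrary. Then $\det_{\Z_p}\bigl(\sum_{s\ge0}\alpha_s\Phi^s\,T^s\bigr)=d(T^a)$, where
\[
d(T)=\varepsilon(T)\prod_{j\ge0}Z(U/\F_q,\,q^jT)^{(-1)^N\binom{N+j}{N}}
\]
and $\varepsilon\in1+q^\kappa T\,\Z_p[[q^\kappa T]]$ is entire. The function $d$ is meromorphic on the $p$-adic affine line and has no zeros in the disc $|T|<q^\kappa$.
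\end{theorem}

\begin{corollary}\label{C1}
Write $d(T)=\sum d_sT^s$, and let $\lambda_1,\ldots,\lambda_r$ be the reciprocal poles of $d$ with $\ord_q\lambda_i<\kappa$, listed with multiplicity. The matrices $\mathcal D_s=(d_{s+i+j})_{0\le i,j<r}$ are invertible for large $s$, and $\mathcal D_{s+1}\mathcal D_s^{-1}$ converges to a matrix with eigenvalues $\lambda_1,\ldots,\lambda_r$.

If $\kappa\ge N$, these numbers determine the whole zeta function of the hypersurface. This holds for $k=N$ when $p>N$, and for $k=2N-1$ with any $p$.
\end{corollary}

Finally, in Section~\ref{sec:ASD} we show that already Stienstra's original matrices satisfy congruences of Atkin and Swinnerton-Dyer type modulo $p^{ms-O(1)}$, for every $m$.

\medskip

Let us compare this with earlier work. For $k=1$, Theorem~\ref{T1} is due to Vlasenko~\cite{V15,V18}. Her limit was identified with Frobenius on the unit-root crystal by Huang, Lian, Yau and Yu~\cite{HLYY}, Beukers and Vlasenko~\cite{BV1} and Zhang~\cite{Zh}. Without invertibility, the formal group attached to the level one matrices still sees the slopes less than one~\cite{St87L,Zh}.

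The closest work on higher slopes is~\cite{BV3}. There, for $k<p$ and under $k$ successive Hasse--Witt conditions, Beukers and Vlasenko split off the level $k$ part of a Dwork crystal and get congruences modulo $p^{ks}$ for expansion coefficients of rational functions. The word ``level'' and the hypothesis of Theorem~\ref{T1}(ii) are modelled on theirs. None of our other results needs a condition of this kind, or a restriction on $p$. Adolphson and Sperber~\cite{AS} used essentially the lowest non-empty level of $\alpha_1$ to get a congruence modulo $p$ for zeta functions of hypersurfaces of small degree. Formulas for eigenvalues of all slopes in the hyperkloosterman family, which is ordinary, are given in~\cite{ASZ}.

Harvey's trace formula~\cite{Ha} counts points on any hypersurface modulo $p^n$ through coefficients of powers, using matrices whose size grows with $n$. Likewise, cohomological algorithms such as~\cite{CHK} reduce forms whose pole order grows with the precision. In our formulas the size and the pole order are fixed, and only $s$ grows. We make no claim of computational efficiency.

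\section{Main lemma: an exact recursion for the powers of $\Lambda(x)$}\label{sec:lemma}

Instead of the ghost terms of~\cite{V15} we use Newton interpolation in the exponent. The matrix $A$ which results is a variant of Dwork's matrix~\cite{Dw60} and of the Cartier matrix in~\cite[\S3]{BV1}. Treating the exponent as a $p$-adic variable is in the spirit of~\cite{Dw83}.

For integers $r\ge2$ and $i,j\ge1$ let
\[
Q^{(r)}_{ij}(y,z)=\sum_{n=1}^{j}\binom{rn-1}{i-1}\binom{j-1}{n-1}\,y^{rn-i}(-z)^{j-n}\;\in\;\Z[y,z].
\]

\begin{lemma}\label{L1}
\begin{itemize}
\item[(i)] For $n\ge1$ one has $\binom{rn-1}{i-1}y^{rn-i}=\sum_{j=1}^n Q^{(r)}_{ij}(y,z)\binom{n-1}{j-1}z^{n-j}$.
\item[(ii)] Let $l=\lceil i/p\rceil$. Then $Q^{(p)}_{ij}=0$ for $j<l$, and for $j\ge l$
\[
Q^{(p)}_{ij}(y,z)=y^{pl-i}\sum_{m=0}^{j-l}c_m\,(pz)^{j-l-m}(y^p-z)^m
\]
with $c_m\in\Z$ and $c_{j-l}=\binom{pj-1}{i-1}\equiv\pm\binom{j-1}{l-1}\bmod p$.
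\item[(iii)] If $y,z$ are units of a $p$-adically complete ring and $y^p\equiv z\bmod p$, then
\[
(-1)^{i-1}y^{-i}=\sum_{j\ge1}Q^{(p)}_{ij}(y,z)\,(-1)^{j-1}z^{-j}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Put $t=y^r/z$ and $\varphi(n)=\binom{rn-1}{i-1}t^n$, and let $\nabla\varphi(n)=\varphi(n+1)-\varphi(n)$. Then $Q^{(r)}_{ij}=y^{-i}z^j\,\nabla^{j-1}\varphi(1)$, and (i) is Newton's formula
\begin{equation}\label{newton}
\varphi(n)=\sum_{j\ge1}\nabla^{j-1}\varphi(1)\binom{n-1}{j-1}.
\end{equation}

Now let $r=p$, and let $I=(p,t-1)$ be the maximal ideal of $\Z_p[[t-1]]$. Say that a function $\psi:\Z_{\ge1}\to\Z_p[[t-1]]$ has \emph{defect} at most $e$ if $\nabla^m\psi$ takes values in $I^{m-e}$ for all $m\ge e$. By the Leibniz rule
\[
\nabla^m(\psi_1\psi_2)(n)=\sum_h\binom mh\,\nabla^h\psi_1(n)\;\nabla^{m-h}\psi_2(n+h),
\]
the defect of a product is at most the sum of the defects. We have
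\begin{equation}\label{factor}
\varphi(n)=t^n\prod_{h=1}^{i-1}\frac{pn-h}{h}=t^n\binom{n-1}{l-1}\prod_{0<h<i,\;p\nmid h}\Bigl(\frac{pn}h-1\Bigr).
\end{equation}
The factors $t^n$ and $pn/h-1$ have defect $0$. The binomial coefficient is integer-valued of degree $l-1$, so its defect is at most $l-1$. Hence $\nabla^{j-1}\varphi(1)\in I^{j-l}$ for $j\ge l$.

Since $\varphi(n)=0$ for $n<l$, the element $\nabla^{j-1}\varphi(1)$ vanishes for $j<l$. For $j\ge l$ it equals $t^lG(t)$, where $G\in\Z[t]$ has degree $j-l$ and leading coefficient $\binom{pj-1}{i-1}$. As $G\in I^{j-l}$, we can write $G=\sum_m c_m\,p^{j-l-m}(t-1)^m$ with $c_m\in\Z$. This gives (ii); the congruence for $c_{j-l}$ is visible in~\eqref{factor}.

For (iii), put $n=p^e$ in~\eqref{newton} and let $e\to\infty$. The series converges $I$-adically, uniformly in $n$, so $(-1)^{i-1}=\sum_j(-1)^{j-1}\nabla^{j-1}\varphi(1)$. Substitute $t=y^p/z$ and divide by $y^i$.
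\end{proof}

For $\bw\in J_\infty$ let $b(\bw)$ be the column vector with entries
\[
b(\bw)_\bu=\binom{w_0-1}{u_0-1}\bigl[\Lambda^{w_0-u_0}\bigr]_{w-u},\qquad \bu\in J_\infty.
\]
These entries vanish for $u_0>w_0$ and equal $\delta_{\bu,\bw}$ for $u_0=w_0$. Column $\bv$ of $\beta_n$ is the $J_k$-part of $b(n\bv)$. For $s\ge1$ define $J_\infty\times J_\infty$ matrices by
\begin{equation}\label{As}
(A_s)_{\bu,\bv}=\Bigl[Q^{(p^s)}_{u_0v_0}\bigl(\Lambda,\Phi^s(\Lambda)\bigr)\Bigr]_{p^sv-u},\qquad A=A_1.
\end{equation}
Each column has finitely many non-zero entries, so products of such matrices involve only finite sums.

\begin{lemma}\label{L2}
\begin{itemize}
\item[(i)] $b(p^s\bw)=A_s\,\Phi^s(b(\bw))$ for all $\bw\in J_\infty$, and $A_s=A\,\Phi(A)\cdots\Phi^{s-1}(A)$.
\item[(ii)] $A_{\bu,\bv}=0$ if $v_0<\lceil u_0/p\rceil$, and $\ord A_{\bu,\bv}\ge v_0-\lceil u_0/p\rceil$ otherwise.
\item[(iii)] $A_{p\bu,\bv}=\delta_{\bu,\bv}$ if $u_0=v_0$.
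\end{itemize}
\end{lemma}

\begin{proof}
Put $r=p^s$. In Lemma~\ref{L1}(i) take $y=\Lambda$, $z=\Phi^s(\Lambda)$, $i=u_0$ and $n=w_0$. Multiply by $x^u$ and extract the coefficient of $x^{rw}$. All exponents in $z$ are divisible by $r$, so
\[
b(r\bw)_\bu=\sum_{j=1}^{w_0}\sum_{v\in\Z^N}\bigl[x^uQ^{(r)}_{u_0j}\bigr]_{rv}\;\Phi^s\Bigl(\binom{w_0-1}{j-1}\bigl[\Lambda^{w_0-j}\bigr]_{w-v}\Bigr).
\]
The polynomial $x^uQ^{(r)}_{u_0j}$ vanishes if $rj<u_0$. Otherwise it is supported in $u_0\mu+(rj-u_0)\Delta\subset rj\,\mu$. Hence only $(j,v)\in J_\infty$ contribute, which is the first identity in (i). The vectors $b(\bw)$ form a unitriangular matrix, so this identity determines $A_s$, and the product formula follows.

Part (ii) follows from Lemma~\ref{L1}(ii), because $\Lambda^p\equiv\Phi(\Lambda)\bmod p$. Part (iii) holds because $Q^{(p)}_{pj,j}=1$.
\end{proof}

\section{Proof of Theorem 1}\label{sec:proof}

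Split $A$ into blocks according to $J_\infty=J_k\sqcup(J_\infty\setminus J_k)$, and split $b=(b',b'')$ in the same way. Put
\[
A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix},\qquad E_s=A_{12}\,\Phi(A_{22})\cdots\Phi^{s-1}(A_{22}).
\]

\begin{lemma}\label{L3}
We have $\gamma_1=A_{11}$ and $\gamma_{s+1}=E_s\,\Phi^s(A_{21})$. For all $\bw\in J_\infty$ and $s\ge1$
\begin{equation}\label{rec}
b'(p^s\bw)=\sum_{i=1}^s\gamma_i\,\Phi^i\bigl(b'(p^{s-i}\bw)\bigr)+E_s\,\Phi^s\bigl(b''(\bw)\bigr).
\end{equation}
Moreover,
\begin{equation}\label{est}
\ord(\gamma_s)_{\bu,\bv}\,,\;\ord(E_s)_{\bu,\bv}\;\ge\;\kappa(s-1)+v_0-\lceil u_0/p\rceil,
\end{equation}
and these entries vanish if $v_0<\lceil u_0/p\rceil$.
\end{lemma}

\begin{proof}
Define $\gamma_s$ for the moment by the stated formulas. Lemma~\ref{L2}(i) says that
\[
b'(p\bw)=A_{11}\Phi(b'(\bw))+A_{12}\Phi(b''(\bw)),\qquad b''(p\bw)=A_{21}\Phi(b'(\bw))+A_{22}\Phi(b''(\bw)).
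\]
The first equation is~\eqref{rec} for $s=1$. To pass from $s$ to $s+1$, replace $\bw$ by $p\bw$ and use the second equation. For $\bw\in J_k$ we have $b''(\bw)=0$, so~\eqref{rec} becomes~\eqref{gamma}. Hence the two definitions of $\gamma_s$ agree.

An entry of $\gamma_s$ or $E_s$ is a sum of products of $s$ entries of $A,\Phi(A),\ldots$, taken along paths of indices with levels $i_0=u_0,\,i_1,\ldots,i_s=v_0$, where $i_1,\ldots,i_{s-1}>k$. By Lemma~\ref{L2}(ii) such a product has order at least
\begin{equation}\label{path}
\sum_{h=1}^s\bigl(i_h-\lceil i_{h-1}/p\rceil\bigr)=v_0-\lceil u_0/p\rceil+\sum_{h=1}^{s-1}\bigl(i_h-\lceil i_h/p\rceil\bigr).
\end{equation}
The function $i-\lceil i/p\rceil$ is non-decreasing and equals $\kappa$ at $i=k+1$. This gives~\eqref{est}. A non-zero product also has $v_0\ge\lceil i_{s-1}/p\rceil\ge\lceil u_0/p\rceil$.
\end{proof}

The next lemma is a weighted form of the induction in~\cite[\S3]{V15}. It will serve for Theorem~\ref{T2} as well.

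\begin{lemma}\label{L4}
Let $R$ be $p$-adically complete and without $p$-torsion. Let $c\ge0$ be an integer and $\Pi$ a diagonal matrix with diagonal entries in $\{1,p,\ldots,p^c\}$. Let $g_1,g_2,\ldots$ be square matrices over $R[1/p]$ such that $g_1$ is invertible and
\[
\ord(\Pi g_1^{-1})\ge0,\qquad \ord(g_s\Pi^{-1})\ge(c+1)(s-1)\quad\text{for } s\ge2.
\]
Put $Y_0=1$ and $Y_s=\sum_{i=1}^sg_i\Phi^i(Y_{s-i})$. Then all $Y_s$ are invertible over $R[1/p]$, and $F_s=Y_s\Phi(Y_{s-1})^{-1}$ satisfies $F_{s+1}\equiv F_s\bmod p^{s+c}$. If a matrix $F\equiv g_1\bmod p^{c+1}$ satisfies
\begin{equation}\label{fix}
F=g_1+\sum_{i\ge2}g_i\,\Phi^{i-1}(F)^{-1}\cdots\Phi(F)^{-1},
\end{equation}
then $F_s\equiv F\bmod p^{s+c}$ for all $s\ge1$.
\end{lemma}

\begin{proof}
Call $G$ \emph{admissible} if $G\equiv g_1\bmod p^{c+1}$. Since $\ord g_1^{-1}\ge-c$, we then have $Gg_1^{-1}\equiv1\bmod p$. So $G$ is invertible and $\ord(\Pi G^{-1})\ge0$. If $G,G'$ are admissible and congruent modulo $p^{c+e}$, then
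\[
\Pi G^{-1}-\Pi G'^{-1}=\Pi G^{-1}(G'-G)G'^{-1}\equiv0\mod p^e.
\]
For $i\ge2$ and admissible arguments put
\[
T_i(G_1,\ldots,G_{i-1})=g_i\,\Phi^{i-1}(G_{i-1})^{-1}\cdots\Phi(G_1)^{-1}.
\]
Writing each $G^{-1}$ as $\Pi^{-1}\cdot\Pi G^{-1}$, we find:
\begin{itemize}
\item[(a)] $\ord T_i\ge(c+1)(i-1)-c(i-2)=c+i-1$;
\item[(b)] changing the arguments modulo $p^{c+e}$ changes $T_i$ by a multiple of $p^{c+i-1+e}$.
\end{itemize}

We have $F_1=g_1$. If $F_1,\ldots,F_{s-1}$ are defined and admissible, then $Y_{s-1}=F_{s-1}\Phi(F_{s-2})\cdots\Phi^{s-2}(F_1)$ is invertible. Multiplying the recursion for $Y_s$ by $\Phi(Y_{s-1})^{-1}$ gives
\begin{equation}\label{Fs}
F_s=g_1+\sum_{i=2}^sT_i(F_{s-1},\ldots,F_{s-i+1}).
\end{equation}
By (a), $F_s$ is admissible too.

We prove $F_{s+1}\equiv F_s\bmod p^{s+c}$ by induction, comparing~\eqref{Fs} for $s+1$ and $s$. The extra term $T_{s+1}$ vanishes modulo $p^{s+c}$ by (a). For $2\le i\le s$ the arguments of $T_i$ agree modulo $p^{c+s-i+1}$, so its values agree modulo $p^{s+c}$ by (b). The same comparison of~\eqref{fix} with~\eqref{Fs} proves the last claim.
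\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
The first congruence in (i) is contained in Lemma~\ref{L3}. In $E_s$ we have $u_0\le k<v_0$, so $v_0-\lceil u_0/p\rceil\ge\kappa$ and $\ord E_s\ge\kappa s$. The second congruence is therefore~\eqref{rec} with $\bw=m\bv$, $\bv\in J_k$.

If $k<p$, then~\eqref{est} says that $\ord(\gamma_s\Pi^{-1})\ge k(s-1)$ for $s\ge1$, where $\Pi=\diag(p^{v_0-1})$. Apply Lemma~\ref{L4} with $c=k-1$ and $g_s=\gamma_s$. By~\eqref{gamma} we have $Y_s=\alpha_s\Phi^s(\alpha_0)^{-1}$, so $F_s=\alpha_s\Phi(\alpha_{s-1})^{-1}$. This proves (ii).
\end{proof}

\section{The Cartier operator and the proof of Theorem 2}\label{sec:cartier}

In this section $\mu=\Delta$ has dimension $N$. Put $\theta_i=x_i\,\partial/\partial x_i$. Let $\Lambda'$ be obtained by applying $\Phi$ to the coefficients of $\Lambda$, so that $\Phi(\Lambda)=\Lambda'(x^p)$. The objects attached to $\Lambda'$ are denoted by $\eta'_\bu$ and $H'$.

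The $p$-adic completions of $R[x^{\pm1},1/\Lambda]$ and $R[x^{\pm1},1/\Phi(\Lambda)]$ coincide. The Cartier operator maps this ring to the completion of $R[x^{\pm1},1/\Lambda']$ by
\[
\cC\Bigl(\Phi(\Lambda)^{-j}\sum_wc_wx^w\Bigr)=\Lambda'^{-j}\sum_wc_{pw}x^w.
\]
It satisfies $\cC\theta_i=p\,\theta_i\cC$. On $N$-forms, its composition with the pull-back $\mathrm{Frob}$ along $x\mapsto x^p$ is $p^N$. Lemma~\ref{L1}(iii), with the support argument of Lemma~\ref{L2}, gives
\begin{equation}\label{cartier}
\cC(\eta_\bu)=\sum_{\bv\in J_\infty}A_{\bu,\bv}\,\eta'_\bv.
\end{equation}
So one matrix $A$ governs both the coefficients of powers and the Cartier operator. The matrix $F$ is defined by $\cC(\eta_\bb)=\sum_{\mathbf c\in B}F_{\bb,\mathbf c}\,\eta'_{\mathbf c}$ in $H'$.

In situation (A), let $\cA$ be the weak completion of $\Z_q[x^{\pm1},1/\Lambda]$ with $p$ inverted. Then $H=\cA/\sum_i\theta_i\cA$. This space is finite-dimensional~\cite{Be}, and $\cC$ preserves weak completions~\cite{Mo}.

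For situation (B), let $S_j$ be the module of Laurent polynomials over $R$ supported in $j\Delta$. Put $\Lambda_0=\Lambda$ and $\Lambda_i=\theta_i\Lambda$. We call $\Lambda$ \emph{regular} if there is a set $B$ with $J_1\subset B\subset J_N$ and $\#B=N!\vol(\Delta)+N$ such that
\begin{equation}\label{regular}
S_j=\sum_{i=0}^N\Lambda_iS_{j-1}+\sum_{(j,b)\in B}R\,x^b\qquad\text{for all } j\ge2,
\end{equation}
and we use this $B$ in Theorem~\ref{T2}. Over a field this is $\Delta$-regularity, that is, smoothness of the hypersurfaces cut out in the torus by all faces of $\Lambda$. Indeed, $\Delta$-regularity is equivalent to finiteness of the Jacobian ring, which then has dimension $N!\vol(\Delta)$ and vanishes in degrees above $N$; see~\cite{Ko} and~\cite[\S4]{Ba}. By Nakayama's lemma, a family with $\Delta$-regular fibres is Zariski locally regular. Over a field of characteristic zero, $H$ has dimension $N!\vol(\Delta)+N$ for $\Delta$-regular $\Lambda$~\cite{Ba}. Note that~\eqref{regular} forces the vertex coefficients of $\Lambda$ to be units, and that it passes to $\Lambda'$.

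\begin{lemma}\label{L5}
In both situations $H$ has a basis $\{\eta_\bb:\bb\in B\}$ with $B\subset J_\infty$; in (B) the set in~\eqref{regular} gives one. Let $\rho$ be the $J_\infty\times B$ matrix whose row $\rho_\bu$ lists the coordinates of $\eta_\bu$.
\begin{itemize}
\item[(i)] There is an integer $C\ge1$ such that $B\subset J_C$ and $\ord\rho_\bu\ge-u_0/2-C$ for all $\bu$.
\item[(ii)] In (B) one can take $C=N$. Moreover $\ord\rho_\bu\ge-\ord\,(u_0-1)!$, and $\rho_{\bu,\bb}=0$ if $b_0>u_0$.
\item[(iii)] $\cC$ induces a map $H\to H'$, and $\rho F=A\,\Phi(\rho)$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that every element of $R[1/p][x^{\pm1},1/\Lambda]$ is cohomologous to a combination of the $\eta_\bu$ with $\bu\in J_\infty$. Define $\eta_\bu$ for all $\bu\in\Z_{\ge1}\times\Z^N$. Each facet of $\Delta$ gives an integral linear form $\ell(\bu)=\sum_{i=0}^N\ell_iu_i$, and $J_\infty$ is defined by the inequalities $\ell\ge0$. With $\Lambda=\sum a_wx^w$ we have
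\[
\sum_{i=1}^N\ell_i\theta_i(\eta_\bu)=\ell(\bu)\,\eta_\bu+u_0\sum_wa_w\,\ell(1,w)\,\eta_{\bu+(1,w)}.
\]
If $\ell(\bu)<0$, this replaces $\eta_\bu$ by terms for which $\sum_\ell\max(0,-\ell)$ is smaller. The claim follows by induction.

\emph{Situation (A).} The space $\cA$ is a Hausdorff countable inductive limit of Banach spaces. Let $W$ be a complement to $\sum\theta_i\cA$; it is finite-dimensional. The continuous surjection $W\oplus\cA^N\to\cA$, $(w,(\omega_i))\mapsto w+\sum\theta_i\omega_i$, is open by the open mapping theorem for such spaces~\cite[\S8]{Sc}. Hence $\sum\theta_i\cA$ is closed, and $\cA\to H$ is continuous for the usual topology on $H$.

Rational functions are dense in $\cA$, so the $\eta_\bu$ with $\bu\in J_\infty$ span $H$. Each $\eta_\bu$ is a monomial of degree $O(u_0)$ in $x_i^{\pm1}$ and $1/\Lambda$. So the elements $p^{\lceil u_0/2\rceil}\eta_\bu$ are bounded in one of the Banach spaces, which gives (i). By Lemma~\ref{L2}(ii) the series~\eqref{cartier} converges in such a Banach space. The coordinates of $\eta'_\bv$ are $\Phi(\rho_\bv)$, and (iii) follows.

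\emph{Situation (B).} Let $\Omega$ be the $R[1/p]$-span of the $\eta_\bu$, $\bu\in J_\infty$. For $P\in S_{j-1}$ we have
\[
\theta_i(P/\Lambda^{j-1})=\theta_i(P)/\Lambda^{j-1}-(j-1)P\Lambda_i/\Lambda^j.
\]
Together with~\eqref{regular}, this reduces level $j$ to level $j-1$ and elements of $B$ of level $j$, at the cost of a division by $j-1$. Hence the $\eta_\bb$ span $\Omega/\sum\theta_i\Omega$, which maps onto $H$. They are independent in $H$, by the dimension count over the fraction field of $R$. So $H=\Omega/\sum\theta_i\Omega$ is free on $B$, and the last two claims of (ii) hold. For $p\ge3$ they imply (i) with $C=N$.

For $p=2$ a better reduction is needed. If $j\ge2N+2$, then $S_j$ is generated over $S_N$ by monomials of degree $j-N\ge N+2$ in $\Lambda_0,\ldots,\Lambda_N$. Hence $S_j=\sum_i\Lambda_i^2S_{j-2}$. For $P\in S_{j-2}$ and $i\ge1$,
\[
\frac{\theta_i^2-\theta_i}2\Bigl(\frac P{\Lambda^{j-2}}\Bigr)\;\in\;\binom{j-1}2\frac{P\Lambda_i^2}{\Lambda^j}+\frac{S_{j-1}}{\Lambda^{j-1}}.
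\]
So for each odd $j\ge2N+3$ we may divide by $\binom{j-1}2$ instead of $j-1$, which saves a factor $2$. Let $u_0>2N$ and $m=\lfloor(u_0-1)/2\rfloor$. The total loss from level $u_0$ is at most
\[
\ord\,(u_0-1)!-(m-N)=\ord m!+N\le u_0/2+N.
\]
For $u_0\le2N$ it is at most $u_0\le u_0/2+N$. This proves (i) and (ii).

For (iii), consider series $\sum c_\bu\eta_\bu$ with $\ord c_\bu\ge u_0-O(1)$, and assign to such a series the class $\sum c_\bu\rho_\bu$. This converges by (i). To see that it is well defined, suppose the series sums to $0$. Its partial sum up to level $j$ is $P_j/\Lambda^j$ with $P_j\in S_j[1/p]$. Since $\Lambda$ is not a zero divisor modulo any power of $p$, we get $\ord P_j\ge j-O(1)$. By (i) the classes of the partial sums tend to $0$.

Derivatives of such series have class $0$, as one sees term by term. Applying this to $\Lambda'$ and using $\cC\theta_i=p\,\theta_i\cC$, we find that $\cC$ induces a map $H\to H'$. Now~\eqref{cartier} gives (iii).
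\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We treat two cases in parallel.
\begin{itemize}
\item \emph{General case:} $k\ge9(p+1)C$. Put $c=(2p+1)C$ and $\Pi=p^c$. Then $\kappa\ge k/2\ge2c+2C+1$.
\item \emph{Special case:} situation (B) with $k=N<p$. Put $c=N-1$ and $\Pi=\diag(p^{b_0-1})_{\bb\in B}$.
\end{itemize}
In the special case we shall use that
\begin{equation}\label{fact}
j-1-\ord\,(j-1)!\ge N\qquad\text{for } j>N.
\end{equation}
This is clear for $j\le p$. For $j>p$ it follows from $\ord n!\le(n-1)/(p-1)$.

\emph{Step 1: $F$ is invertible and $\ord(\Pi F^{-1})\ge0$.} This is what replaces the Hasse--Witt condition. Let $K=4C$ in the general case and $K=N$ in the special case. Consider the matrix
\[
(V_1\,|\,V_2)=(A_{p\bv,\bw})_{\bv\in J_K,\;\bw\in J_\infty},
\]
where $V_1$ consists of the columns in $J_K$. By Lemma~\ref{L2}, $V_1$ is unitriangular and the $(\bv,\bw)$ entry has order at least $w_0-v_0$. The matrices $V_1^{-1}$ and $V_1^{-1}V_2$ have entries in $R$ and obey the same estimate. Take the rows $p\bv$ of $\rho F=A\Phi(\rho)$, multiply by $V_1^{-1}$, and keep the rows in $B$. Since $(\rho)_B=1$, we get $X_1F=1+X_2$, where
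\[
X_1=\bigl(V_1^{-1}\,(\rho_{p\bv})_{\bv\in J_K}\bigr)_B\,,\qquad X_2=\bigl(V_1^{-1}V_2\,(\Phi\rho_\bw)_{w_0>K}\bigr)_B\,.
\]

In the general case Lemma~\ref{L5}(i) gives $\ord X_1\ge-2pC-C=-c$ and $\ord X_2\ge\min_{j>4C}(j/2-2C)>0$. The claim follows.

In the special case $\ord\,(pv_0-1)!=v_0-1$ for $v_0\le N$. By Lemma~\ref{L5}(ii), row $\bb$ of $X_1$ has order at least $1-b_0$. By~\eqref{fact}, row $\bb$ of $X_2$ has order at least $N+1-b_0$. So $\ord(\Pi X_1)\ge0$ and $\ord(\Pi X_2\Pi^{-1})\ge1$. The claim follows from $\Pi X_1F=(1+\Pi X_2\Pi^{-1})\,\Pi$.

\emph{Step 2: estimates.} Write $\rho=(\rho',\rho'')$ in blocks as in Section~\ref{sec:proof}, and put $r_s=(E_s\,\Phi^s(\rho''))_B$. We claim that
\begin{equation}\label{step2}
\ord(\tilde\gamma_s\Pi^{-1})\ge(c+1)(s-1)\quad(s\ge2),\qquad \ord r_s\ge(c+1)s\quad(s\ge1).
\end{equation}
In the general case~\eqref{est} and Lemma~\ref{L5}(i) give
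\[
\ord\tilde\gamma_s\ge\kappa(s-1)-2C,\qquad \ord r_s\ge\kappa(s-1)+k/2-2C,
\]
and~\eqref{step2} follows from $\kappa\ge k/2\ge2c+2C+1$.

In the special case, column $\bv$ of $\gamma_s$ or $E_s$ has order at least $N(s-1)+v_0-1$. The matrix $\rho'$ has entries in $R$, and $\rho_{\bv,\bb}=0$ for $b_0>v_0$. This gives the first inequality. The second comes from Lemma~\ref{L5}(ii) and~\eqref{fact}.

\emph{Step 3: the equation for $F$.} The two blocks of $\rho F=A\Phi(\rho)$ are
\[
\rho'F=A_{11}\Phi(\rho')+A_{12}\Phi(\rho''),\qquad \rho''F=A_{21}\Phi(\rho')+A_{22}\Phi(\rho'').
\]
The rows in $B$ of the first equation give $F=\tilde\gamma_1+r_1$. Apply $\Phi^s$ to the second equation and multiply by $E_s$. In the resulting double series the term indexed by $(\bv,\bw)$ has order at least $v_0-\lceil v_0/p\rceil+w_0/2-O(1)$, so it may be rearranged. By Lemma~\ref{L3} we obtain $r_s\,\Phi^s(F)=\tilde\gamma_{s+1}+r_{s+1}$. Therefore, for every $s$,
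\[
F=\sum_{i=1}^s\tilde\gamma_i\,\Phi^{i-1}(F)^{-1}\cdots\Phi(F)^{-1}+r_s\,\Phi^{s-1}(F)^{-1}\cdots\Phi(F)^{-1}.
\]
The last term has order at least $(c+1)s-c(s-1)=s+c$. So $F$ satisfies~\eqref{fix} with $g_i=\tilde\gamma_i$.

Also $F\equiv\tilde\gamma_1\bmod p^{c+1}$, and $\tilde\gamma_1=(1-r_1F^{-1})F$ with $\ord(r_1F^{-1})\ge1$. Hence $\tilde\gamma_1$ is invertible and $\ord(\Pi\tilde\gamma_1^{-1})\ge0$. Lemma~\ref{L4} now gives
\[
\tilde\alpha_s\,\Phi(\tilde\alpha_{s-1})^{-1}\equiv F\mod p^{s+c}.
\]
In situation (B) we have $C=N$, and $c\ge N-1$ in both cases.
\end{proof}

\section{The case of a finite field}\label{sec:zeta}

Here $R=\Z_q$, $q=p^a$ and $\mu=\Delta$, with no condition on $\dim\Delta$. The following trace formula is of the type found by Dwork~\cite{Dw60} and Reich~\cite{Re}. We give a direct proof for our matrix.

\begin{lemma}\label{L6}
If $r=p^s$ is a power of $q$, then $\tr A_s=(-1)^N\,\#U(\F_r)/(1-r)^{N+1}$.
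\end{lemma}

\begin{proof}
Here $\Phi^s(\Lambda)=\Lambda(x^r)$. The polynomial $Q^{(r)}_{ii}(\Lambda,\Lambda(x^r))$ is supported in $(r-1)i\Delta$. By~\eqref{As}, the diagonal entries of $A_s$ of level $i$ are its coefficients at the exponents divisible by $r-1$. Averaging over the points $\zeta\in W(\F_r)^N$ whose coordinates are $(r-1)$st roots of unity, we get
\[
\tr A_s=\frac1{(r-1)^N}\sum_{i\ge1}\sum_\zeta h_i(\Lambda(\zeta)),\qquad h_i(y)=Q^{(r)}_{ii}(y,y).
\]
It suffices to show, for $y\in W(\F_r)$, that $\sum_ih_i(y)$ is $1/(1-r)$ if $y$ is a unit and $0$ otherwise.

This is clear for $y=0$. For $y\ne0$, the $h_i(y)$ are the diagonal entries of the matrix $A_s$ of the constant polynomial $y$ over $W(\F_r)$. So $\ord h_i(y)\ge i-\lceil i/p\rceil$ by the computation~\eqref{path}, and $h(X)=\sum_ih_i(y)X^i$ converges on the closed unit disc. From $\binom{rn-1}{i-1}\binom{i-1}{n-1}=\binom{rn-1}{n-1}\binom{(r-1)n}{i-n}$ we find
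\[
h(X)=\sum_{n\ge1}\binom{rn-1}{n-1}\bigl(y^{r-1}X(1-X)^{r-1}\bigr)^n.
\]
By Lagrange inversion $h=\xi/(1-r\xi)$, where $\xi(X)$ is the unique power series without constant term such that
\[
\xi(1-\xi)^{r-1}=y^{r-1}X(1-X)^{r-1}.
\]
The series $\xi=h/(1+rh)$ also converges on the closed unit disc. Setting $X=1$ shows that $\xi(1)\in\{0,1\}$. If $y$ is a unit, then $y^{r-1}\equiv1$ and $\xi\equiv X\bmod p$, so $\xi(1)=1$ and $h(1)=1/(1-r)$. Otherwise $\xi\equiv0\bmod p$, so $h(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Choose a $\Z_p$-basis of $\Z_q$ and regard $M=A\Phi$ as an infinite matrix over $\Z_p$, with blocks as in Section~\ref{sec:proof}. By Lemma~\ref{L2}(ii), a principal minor of $M$ on indices of levels $i_1,\ldots,i_m$ has order at least $\sum_h(i_h-\lceil i_h/p\rceil)$. Each level has finitely many indices. Hence $\det(1-TM)$ and $\det(1-TM_{22})$ exist as coefficientwise limits over the finite truncations of $M$, and they are entire. The coefficient of $T^m$ in the second one is divisible by $p^{\kappa m}$.

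By Lemma~\ref{L2}(i) we have $\alpha_s\Phi^s=(M^s)_{11}\,\alpha_0$, and $\det\alpha_0=1$. Jacobi's formula for a minor of an inverse matrix, applied to the truncations, gives in the limit
\begin{equation}\label{jacobi}
\det\Bigl(\sum_{s\ge0}\alpha_s\Phi^s\,T^s\Bigr)=\det\Bigl(\bigl((1-TM)^{-1}\bigr)_{11}\Bigr)=\frac{\det(1-TM_{22})}{\det(1-TM)}.
\end{equation}
The identity $\det(1-TM)=\exp(-\sum_s\tr(M^s)T^s/s)$ passes to the limit too, and likewise for $M_{22}$. A $\Phi^s$-semilinear map has $\Z_p$-trace zero unless $a\mid s$. So the numerator and denominator of~\eqref{jacobi} have the form $\varepsilon(T^a)$ and $D(T^a)$, with $\varepsilon$ as in the theorem. In particular $\varepsilon$ has no zeros in $|T|<q^\kappa$.

Finally, Lemma~\ref{L6} gives
\[
\tr M^{an}=a\tr A_{an}=a\,(-1)^N\,\#U(\F_{q^n})\sum_{j\ge0}\binom{N+j}Nq^{jn}.
\]
Hence $1/D(T)$ is the stated product of zeta functions.
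\end{proof}

Formula~\eqref{jacobi} and the properties of $\varepsilon$ hold for $\mu=\Delta^\circ$ as well. The diagonal entries of $A_s$ lying over a face $\sigma$ of $\Delta$ depend only on the restriction of $\Lambda$ to $\sigma$. By inclusion and exclusion, $D$ is then replaced by $\prod_\sigma D_\sigma^{(-1)^{\operatorname{codim}\sigma}}$, where $D_\sigma$ is the function $D$ of that restriction.

\begin{proof}[Proof of Corollary~\ref{C1}]
Choose a rational $t$ with $\max_i\ord_q\lambda_i<t<\kappa$. On the disc $|T|\le q^t$, the function $d$ is the sum of a holomorphic function and a reduced fraction $\sum d^0_sT^s$ with denominator $\prod(1-\lambda_iT)$ and numerator of degree less than $r$. Thus $|d_s-d_s^0|=O(q^{-ts})$.

The Hankel matrices of the $d^0_s$ satisfy $\mathcal D^0_s=L^s\mathcal D^0_0$, where $L$ is the companion matrix of $\prod(T-\lambda_i)$. The matrix $\mathcal D^0_0$ is invertible because the fraction is reduced. By the choice of $t$ we have $\mathcal D_s(\mathcal D^0_s)^{-1}\to1$, and so $\mathcal D_{s+1}\mathcal D_s^{-1}\to L$. (This is Hadamard's classical method of locating poles.)

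Let $m(\lambda)$ be the multiplicity of $\lambda$ among the $\lambda_i$. If $\ord_q\lambda<\kappa$, inverting the product in Theorem~\ref{T3} shows that $Z(U,T)^{(-1)^N}$ has a pole of order
\[
\sum_{j=0}^{N+1}(-1)^j\binom{N+1}j\,m(\lambda/q^j)
\]
at $1/\lambda$, a negative order meaning a zero. The hypersurface has dimension at most $N-1$, so all reciprocal zeros and poles of its zeta function $Z(\G_m^N,T)/Z(U,T)$ have $\ord_q\le N-1$~\cite[3.3.8]{De}. For $\kappa\ge N$ we have therefore found all of them.
\end{proof}

\section{Atkin and Swinnerton-Dyer type congruences of higher order}\label{sec:ASD}

Let $R=\Z_q$ and $\Lambda\not\equiv0\bmod p$, and let $\cA$ and $H=\cA/\sum\theta_i\cA$ be as in Section~\ref{sec:cartier}. Now $k$, $\mu$ and $\dim\Delta$ are arbitrary, so Stienstra's matrices are included. Put $e=\dim H$ and $P(T)=\det(1-T\,\cC^a\,|\,H)$. By Poincar\'e duality, $P$ is the reciprocal characteristic polynomial of the $q$th power Frobenius on $H^N_{\mathrm{rig},c}(U)$.

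\begin{theorem}\label{T4}
Let $m\ge1$ and write $P(T)P(qT)\cdots P(q^{m-1}T)=\sum_{i=0}^{em}a_iT^i$. There is a constant $c$ such that
\[
\beta_n+a_1\,\beta_{n/q}+\ldots+a_{em}\,\beta_{n/q^{em}}\equiv0\mod p^{\,m\ord(n)-c}
\]
for all $n$ divisible by $q^{em}$.
\end{theorem}

For $m=k=1$ this is a congruence of the kind proved by Stienstra~\cite{St87L} and used in~\cite[\S5]{V15}.

\begin{proof}
The polynomial $\Lambda$ is a unit in $\varprojlim_n(R/p^n)((x_1))\cdots((x_N))$, because it is non-zero modulo $p$. Expansion in this ring defines a constant term functional $\ct:\cA\to R[1/p]$. It is integral on the weak completion and kills each $\theta_i\cA$. It also satisfies $\ct(\omega_1(x^q)\,\omega_2)=\ct(\omega_1\,\cC^a\omega_2)$.

Fix $\bv\in J_k$ and put $G=\Lambda^{v_0}x^{-v}$. For $\omega\in\cA$ the sequence $\langle\omega\rangle_n=\ct(G^n\omega)$, $n\ge1$, is bounded. Write $O(n^m)$ for $n^m$ times a $p$-adically bounded sequence. For $0\le j\le m$ let $W_j$ be the space of sequences of the form
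\[
\sum_{i=j}^{m-1}n^i\langle\omega_i\rangle_n+O(n^m),\qquad\omega_i\in\cA.
\]
The entry $(\beta_n)_{\bu,\bv}=\binom{nv_0-1}{u_0-1}\langle x^u\Lambda^{-u_0}\rangle_n$ lies in $W_0$.

Integration by parts gives $\langle\theta_i\omega\rangle_n=-n\,\langle\omega\,\theta_i(G)/G\rangle_n$. So for $j<m$ the map $\omega\mapsto n^j\langle\omega\rangle_n$ induces a surjection $H\to W_j/W_{j+1}$.

Next, $G^q/G(x^q)\equiv1\bmod p$. Its logarithm $L$ is divisible by $p$ in the weak completion, so all $L^i/i!$ are integral. We have $G^{qn}=G(x^q)^n\exp(nL)$ whenever $p\mid n$. Hence
\[
\langle\omega\rangle_{qn}=\sum_{i=0}^{m-1}\frac{n^i}{i!}\bigl\langle\cC^a(L^i\omega)\bigr\rangle_n+O(n^m),
\]
where for $p\nmid n$ there is nothing to check. Thus the operator $\tau:(c_n)\mapsto(c_{qn})$ preserves each $W_j$, and its action on $W_j/W_{j+1}$ is induced by $q^j\cC^a$ on $H$.

By the Cayley--Hamilton theorem, the polynomial $\tau^eP(q^j/\tau)$ in $\tau$ maps $W_j$ into $W_{j+1}$. The product of these operators over $0\le j<m$ is $\sum_ia_i\tau^{em-i}$. It maps $W_0$ into $W_m=O(n^m)$, which is the assertion.
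\end{proof}

\section{Two examples}\label{sec:examples}

\emph{The Fermat cubic threefold.} Let $\Lambda=1+x_1^3+\ldots+x_4^3$, $\mu=\Delta^\circ$, $R=\Z_p$ and $p\ge5$. The set $J_1$ is empty, so Stienstra's matrices carry no information. The set $J_2$ has five elements, and for $k=2$ formula~\eqref{beta} gives scalar matrices:
\[
\beta_{3m+1}=\frac{(6m+1)!}{(2m)!\;m!^4},\qquad \beta_{3m+2}=0.
\]
The eigenvalues of Frobenius on $H^3$ of the projective threefold are known to be $p$ times those of the Fermat cubic curve, each taken five times.

For $p=7$ they are $7\pi$ and $7\bar\pi$, where $\pi^2+\pi+7=0$ and $\pi\equiv-1\bmod7$. We find $\alpha_1=16216200\equiv-7\bmod 7^2$. So Theorem~\ref{T1}(ii) applies, and its first approximation agrees with $7\pi$ modulo $7^2$.

For $p=5$ the reduction is supersingular, with eigenvalues $\pm\sqrt{-125}$. Here $\alpha_s=0$ for all odd $s$, and the quotients $\alpha_{s+1}\alpha_s^{-1}$ do not form a sequence. But
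\[
\gamma_2=\alpha_2=\frac{49!}{16!\;8!^4}\equiv-125\mod 5^4,
\]
while $\gamma_s=0$ for odd $s$, and $\ord\gamma_s\ge2s-1$ by~\eqref{est}. Hence $d(T)=(1-\sum_s\gamma_sT^s)^{-5}$ has exactly two reciprocal poles $\pm\lambda$ of order less than $2$. Each has multiplicity five, and $\lambda^2\equiv-125\bmod5^4$, as expected.

\medskip

\emph{Sharpness of Theorem~\ref{T1}(i).} Let $R=\Z[t]$ with $\Phi(t)=t^p$, and let $\Lambda$ be the constant $1+pt$, so that the indices are just the levels. Suppose that $p\nmid(k+1)\binom{k}{\lfloor k/p\rfloor}$, and put $l=\lceil(k+1)/p\rceil$. We claim that
\[
\ord(\gamma_s)_{1,l}=\kappa(s-1)+l-1\qquad\text{for all } s\ge2.
\]

Since $p\nmid k+1$, we have $i-\lceil i/p\rceil>\kappa$ for $i>k+1$. By~\eqref{path}, only the path $1,k+1,\ldots,k+1,l$ can contribute to this order. We have $(\Lambda^p-\Phi(\Lambda))/p\equiv-t^p\bmod p$. By Lemma~\ref{L1}(ii), the element $p^{\lceil i/p\rceil-j}A_{ij}$ therefore has non-zero image in $\F_p[t]$ whenever $p\nmid\binom{j-1}{\lceil i/p\rceil-1}$. Along our path these binomial coefficients are $1$ and $\binom k{\lfloor k/p\rfloor}$. As $\F_p[t]$ is a domain on which $\Phi$ is injective, the claim follows.

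The condition on $k$ holds for instance when $k\le p-2$, where $\kappa=k$, and when $p<k\le2p-2$, where $\kappa=k-1$. We have not determined the optimal rate for the values of $k$ which fail it.

\end{document}
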